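\documentclass[12pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}


\begin{document}

\title{On the cocycle twists of quantum $SU(2)$ and of the free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all unitary 2-cocycles on the von Neumann algebra of $SU_q(2)$, for $0<|q|<1$. Their cohomology classes, and also the isomorphism classes of the twisted locally compact quantum groups, correspond to those fair and balanced graphs on which the random walk almost surely escapes along a single tail. Only the trivial class has a compact twist. There is a continuum of twists if and only if $q^2+q^4<1$, and there is a non-unimodular twist if and only if $q^2<1/2$. On every other free orthogonal quantum group, of Kac type or not, all unitary 2-cocycles are coboundaries.
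\end{abstract}

\section*{Introduction}

Conjugating a coproduct by a 2-cocycle is one of the basic ways of deforming a quantum group. The idea goes back to Drinfel'd, and was studied in the operator algebraic setting by Enock and Vainerman (\cite{EV}) and by Fima and Vainerman (\cite{FV}). De Commer proved in \cite{DC1} that it always works: a locally compact quantum group in the sense of Kustermans and Vaes (\cite{KV}) remains one after twisting by an arbitrary unitary 2-cocycle.

The twisted quantum group can be very different from the original. In \cite{DC2}, De Commer twisted an infinite product of quantum $SU(2)$ groups into a non-compact quantum group, and asked whether this can also happen for a compact \emph{matrix} quantum group. He then showed that it happens for $SU_q(2)$ itself, with $0<q<1$. The actions on the standard Podle\'s sphere and on the quantum projective plane are ergodic actions on infinite type $I$ factors (see also \cite{Tom}), and they twist $SU_q(2)$ into $\widetilde{E}_q(2)$ (\cite{DC3}) and $\widetilde{SU}_q(1,1)$ (\cite{DC4}). To our knowledge, these are the only non-trivial twists of $SU_q(2)$ in the literature. Like the example of \cite{DC2}, they are unimodular.

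The general theory was developed in \cite{DC5} and by De Commer, Martos and Nest in \cite{DMN}. It shows that cocycles amount to ergodic actions on type $I$ factors, and that a compact quantum group of Kac type has only compact twists. This leaves some natural questions. What are \emph{all} the twists of $SU_q(2)$? Is a twist of a compact quantum group at least unimodular? Does every compact quantum group which is not of Kac type have a non-compact twist?

We answer the first question completely, and the other two in the negative. De Commer and Yamashita (\cite{DY}) classified the ergodic actions of $SU_q(2)$ by weighted graphs, each of which carries a random walk. We prove that \emph{such a graph comes from a 2-cocycle if and only if it has a tail along which the walk almost surely tends to infinity}. The graph is a complete invariant, both for the cohomology class and for the twisted quantum group. The twist is compact only for the trivial class, and it is unimodular exactly when all closed paths have weight one. For $q>0$, it follows that the three known twists are the only ones if and only if $q^4+q^6\geq 1$. For either sign of $q$, there is a continuum of twists if and only if $q^2+q^4<1$, and \emph{there is a non-unimodular twist if and only if $q^2<1/2$}. In contrast, \emph{every unitary 2-cocycle on a free orthogonal quantum group $O_F^+$ of size $N\geq 3$ is a coboundary}, for every $F$. (Cocycles on the \emph{duals} of these quantum groups are a different matter, and were classified in \cite{BDV}.)

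There are four sections. \emph{In the first section}, we collect the results which we will quote, and attach a graph to a cocycle. \emph{In the second section}, we find the graphs which occur for $SU_q(2)$ (Theorem \ref{TheoClass}). The main step is to build a representation level by level, starting from explicit data far out on the tail. \emph{In the third section}, we write down the invariant weights of the twists and derive the consequences stated above (Theorems \ref{TheoTwist} and \ref{TheoCount}). \emph{In the fourth section}, we treat the remaining free orthogonal quantum groups (Theorem \ref{TheoRigid}).

\textit{Remarks on notation:} Identity maps are written $\iota$, and we use leg numbering. The symbol $\odot$ stands for the algebraic tensor product, and $\otimes$ for the tensor product of Hilbert spaces or von Neumann algebras. Hilbert spaces are separable. We abbreviate `normal, semi-finite and faithful' to nsf.

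\section{Unitary 2-cocycles and weighted graphs}

A \emph{von Neumann algebraic quantum group} (\cite{KV}) is a von Neumann algebra $M$ with a coassociative normal unital $^*$-homomorphism $\Delta:M\to M\otimes M$, admitting nsf weights $\varphi$ and $\psi$ such that
\[(\iota\otimes\varphi)\Delta(x)=\varphi(x)1,\qquad (\psi\otimes\iota)\Delta(x)=\psi(x)1\]
for all positive $x$ for which the respective right hand side is finite. These left and right invariant weights are unique up to scalars. The quantum group is \emph{unimodular} if they are proportional, and \emph{compact} if $\varphi$ is finite. In the compact case both are multiples of a state $h$, whose GNS vector we denote by $\xi_h\in\mathscr{L}^2(M)$.

\begin{Def} A \emph{unitary 2-cocycle} is a unitary $\Omega\in M\otimes M$ with
\[(\Omega\otimes 1)(\Delta\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Delta)(\Omega).\]
Its \emph{twist} is $(M,\Delta_\Omega)$, where $\Delta_\Omega=\Omega\Delta(\,\cdot\,)\Omega^*$. The cocycles $(v\otimes v)\Omega\Delta(v^*)$, with $v\in M$ unitary, are \emph{cohomologous} to $\Omega$, and those cohomologous to $1$ are \emph{coboundaries}. An \emph{$\Omega$-corepresentation} is a unitary $X\in M\otimes B(\Hs)$ with $\Omega_{12}(\Delta\otimes\iota)(X)=X_{13}X_{23}$.
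\end{Def}

Cohomologous cocycles have isomorphic twists. The first three parts of the next proposition are from Sections 1, 3 and 5 of \cite{DC5}, applied to the Galois co-object $(M,\Omega\Delta(\,\cdot\,))$. The last part is from \cite{DMN}.

\begin{Prop}\label{PropKnown} Let $(M,\Delta)$ be compact, and let $\Omega$ be a unitary 2-cocycle.
\begin{enumerate}
\item Every $\Omega$-corepresentation is a direct sum of irreducible ones. Up to equivalence, these form a non-empty countable family $X^i\in M\otimes B(\Hs_i)$, $i\in I$. The coaction $x\mapsto X^{i*}(1\otimes x)X^i$ on $B(\Hs_i)$ is ergodic, and its invariant normal state $\Tr(\rho_i\,\cdot\,)$ is faithful.
\item Write $X^i=(x^i_{kl})$ in an orthonormal basis of eigenvectors of $\rho_i$, with eigenvalues $\rho_{i,k}$. The vectors $x^i_{kl}\xi_h$ form an orthogonal basis of $\mathscr{L}^2(M)$, with $\|x^i_{kl}\xi_h\|^2=\rho_{i,k}$. The matrix $\big((\rho_{i,l}/\rho_{i,k})^{1/2}x^{i*}_{kl}\big)_{k,l}$ is unitary.
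\item If $h$ is a trace, all $\Hs_i$ are finite-dimensional.
\item Every coaction $B(\Hs)\to M\otimes B(\Hs)$ has the form $x\mapsto X^*(1\otimes x)X$, with $X$ an $\Omega'$-corepresentation for some unitary 2-cocycle $\Omega'$.
\end{enumerate}
\end{Prop}

We turn to the free orthogonal quantum groups (\cite{VW}, \cite{Ban}). Let $N\geq 2$, and let $F\in M_N(\C)$ satisfy $F\overline{F}=\epsilon 1$ with $\epsilon=\pm1$. Put $R=F^t$, which we also view as a vector in $\C^N\otimes\C^N$. The Hopf $^*$-algebra $\mathrm{Pol}(O_F^+)$ is universally generated by the entries of a unitary corepresentation $U=(u_{mn})$ with $URU^t=R$. \emph{From now on, $M=\mathscr{L}^\infty(O_F^+)$.} We may assume that $Q=(RR^*)^{-1}$ is diagonal. Its list of eigenvalues $Q_m$ is stable under inversion. Write
\[d=\Tr(Q)=r+r^{-1},\qquad 0<r\leq 1.\]
The orthogonality relations read
\begin{equation}\label{EqOrth} h(u_{mn}^*u_{m'n'})=\delta_{mm'}\delta_{nn'}\frac{Q_m}{d},\qquad h(u_{mn}u_{m'n'}^*)=\delta_{mm'}\delta_{nn'}\frac{Q_n^{-1}}{d},\end{equation}
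and $h$ is a trace (the \emph{Kac} case) if and only if $Q=1$. By \cite{Ban}, the fusion rules are those of $SU(2)$, and the intertwiners between tensor powers of $U$ are spanned by the Temperley--Lieb diagrams built from $R$ and $R^*$. For $N=2$ one obtains precisely Woronowicz's quantum groups $SU_q(2)$, $0<|q|\leq1$ (\cite{Wor}), with $r=|q|$, $\epsilon=-\mathrm{sgn}(q)$ and
\[U=\begin{pmatrix}a&-qb^*\\ b&a^*\end{pmatrix},\qquad R=r^{-1/2}\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad Q=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix}.\]

\begin{Lem}\label{LemCob} If an $\Omega$-corepresentation and an $\Omega'$-corepresentation induce isomorphic coactions, then $\Omega$ and $\Omega'$ are cohomologous. If $\Omega$ has a finite-dimensional irreducible corepresentation, it is a coboundary.
\end{Lem}

\begin{proof} We may assume that $X$ and $X'$ induce the same coaction. Then $X'X^*=v\otimes1$ for a unitary $v\in M$, and $\Omega'=(v\otimes v)\Omega\Delta(v^*)$. The dual of $O_F^+$ is torsion-free (\cite{Voi}, \cite{AD}), which means that every ergodic coaction on a finite-dimensional C$^*$-algebra is induced by an ordinary corepresentation. This gives the second claim.
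\end{proof}

\begin{Def} (\cite{DY}) A \emph{fair and balanced graph} for $O_F^+$ is a connected oriented graph, with source map $s$, target map $t$ and edge weights $w(e)>0$, admitting an edge-reversing involution $e\mapsto\bar e$ such that
\[w(e)w(\bar e)=1\quad\text{for all edges }e,\qquad \sum_{s(e)=i}w(e)=d\quad\text{for all vertices }i,\]
and such that $\bar e\neq e$ for all $e$ if $\epsilon=-1$. Loops and multiple edges are allowed. Isomorphisms have to preserve $s$, $t$ and $w$.
\end{Def}

All weights lie in $[1/d,d]$, so the \emph{degree} of a vertex, meaning the number of edges leaving it, is at most $d^2$. The weight of a path is the product of the weights of its edges.

Given such a graph $\Gamma$, fix an involution and signs $\sigma(e)$ with $\sigma(e)\sigma(\bar e)=\epsilon$. Following \cite{DY}, let $\As=\As(\Gamma)$ be the universal $^*$-algebra generated by mutually orthogonal projections $p_i$, one for each vertex, and elements $V_{e,m}\in p_{s(e)}\As p_{t(e)}$, $1\leq m\leq N$, such that
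\begin{gather}
\sum_m V_{e,m}^*V_{f,m}=\delta_{ef}\,p_{t(e)},\qquad \sum_{s(e)=i}V_{e,m}V_{e,n}^*=\delta_{mn}\,p_i,\label{EqUni}\\
\sum_m R_{mn}V_{e,m}^*=\sigma(e)w(e)^{1/2}V_{\bar e,n}.\label{EqConj}
\end{gather}
It is spanned by the $p_i$ and the monomials $V_{e_1,m_1}\cdots V_{e_k,m_k}$ along paths. It carries a coaction $\alpha:\As\to\mathrm{Pol}(O_F^+)\odot\As$, given by
\[\alpha(p_i)=1\otimes p_i,\qquad \alpha(V_{e,m})=\sum_n u_{mn}\otimes V_{e,n}.\]
The $p_i$ are non-zero by \cite{DY}; this will also be evident in the cases we use.

\begin{Lem}\label{LemKMS} There is a functional $\omega$ on $\As$ such that $(h\otimes\iota)\alpha(x)=\omega(x)p_i$ for $x\in p_i\As p_j$. It vanishes on $p_i\As p_j$ for $i\neq j$, it satisfies $(\iota\otimes\omega)\alpha=\omega(\,\cdot\,)1$, and
\begin{equation}\label{EqKMS}\omega(V_{e,m}x)=w(e)Q_m^{-1}\,\omega(xV_{e,m}),\qquad \forall x\in\As.\end{equation}
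\end{Lem}

\begin{proof} The relations imply
\begin{equation}\label{EqContr}\begin{aligned}\sum_{m,n}\overline{R_{mn}}\,V_{e,m}V_{f,n}&=\delta_{\bar ef}\,\sigma(e)w(e)^{1/2}p_{s(e)},\\ \sum_mQ_m^{-1}V_{e,m}V_{f,m}^*&=\delta_{ef}\,w(e)p_{s(e)}.\end{aligned}\end{equation}
The intertwiners from $U^{\otimes k}$ to the trivial corepresentation, or to $U$, are spanned by iterated contractions of neighbouring legs with $R^*$. By the first identity, the fixed elements of $\As$ are therefore spanned by the $p_i$, and the spectral subspace of $U$ is spanned by the $V_{f,n}$, or equally by the $V_{f,n}^*$. The first fact gives $\omega$, whose invariance follows from that of $h$.

Both sides of (\ref{EqKMS}) vanish on the spectral subspaces other than that of $U$. For $x=V_{f,n}^*$, both equal $\delta_{ef}\delta_{mn}w(e)/d$, by (\ref{EqOrth}), (\ref{EqUni}) and (\ref{EqContr}).
\end{proof}

Now let $\Omega$ be a unitary 2-cocycle. Let $\Ks_{ij}$ be the Hilbert space of intertwiners $V:\Hs_j\to\Hs_i\otimes\C^N$ from $X^j$ to the $\Omega$-corepresentation $X^i_{12}U_{13}$. The formula $\Jc V=(V^*\otimes1)(1\otimes R)$ defines anti-linear maps $\Ks_{ij}\to\Ks_{ji}$ with $\Jc^2=\epsilon$. As $V$ runs through an orthonormal basis of each $\Ks_{ij}$, with $i$ fixed, we have $\sum VV^*=1$ and hence $\sum\|\Jc V\|^2=d$. In particular $\Jc$ is bounded, hence bounded below, and $\bigoplus_j\Ks_{ij}$ is finite-dimensional.

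Let $\Gamma(\Omega)$ be the graph with vertex set $I$ whose edges from $i$ to $j$ are weighted by the eigenvalues of $\Jc^*\Jc$ on $\Ks_{ij}$, counted with multiplicity. By Section 2 of \cite{DY}, this graph satisfies the conditions of the definition, except possibly connectedness, and it determines $(\Ks_{ij},\Jc)$: for any choice of involution and signs, there are orthonormal bases $(V_e)$ with $\Jc V_e=\sigma(e)w(e)^{1/2}V_{\bar e}$. The components $V_{e,m}$ of the $V_e$ then give a representation of $\As$ on $\Hs=\bigoplus_i\Hs_i$, in which $\bigoplus_iX^i$ implements $\alpha$.

The spectral elements of $B(\Hs_j,\Hs_i)$ are spanned by the components of intertwiners from $X^j$ to the tensor products of $X^i$ with powers of $U$. These intertwiners are spanned by compositions of the $V_e$ along paths. So $\As$ has $\sigma$-weakly dense image in $B(\Hs)$, and $\Gamma(\Omega)$ is connected. Since $\omega=\Tr(\rho_i\,\cdot\,)$ on $p_i\As p_i$, equation (\ref{EqKMS}) gives
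\begin{equation}\label{EqRho}\rho_{s(e)}V_{e,m}=w(e)Q_m^{-1}\,V_{e,m}\,\rho_{t(e)}.\end{equation}

\begin{Prop}\label{PropCrit} Two cocycles are cohomologous if and only if their graphs are isomorphic. A fair and balanced graph $\Gamma$ is the graph of a cocycle if and only if $\As(\Gamma)$ has an irreducible representation on a Hilbert space $\Hs$ such that, for every $i$, the restriction of $\omega$ to $p_i\As p_i$ is given by a faithful normal state on $B(p_i\Hs)$.
\end{Prop}

\begin{proof} Replacing each $X^i$ by $(v\otimes1)X^i$ does not change the graph. Conversely, $B(\Hs_i)$ with its coaction is the GNS completion of $(p_i\As p_i,\omega)$, so the graph determines the cohomology class by Lemma \ref{LemCob}.

We have seen that the condition on $\Gamma$ is necessary. Suppose that it holds. A convex combination of the given states, with non-zero coefficients, is a faithful normal state on $B(\Hs)$ which is $\alpha$-invariant on $\As$. Let $\eta$ be its GNS vector. Then $c\xi_h\otimes x\eta\mapsto\alpha(x)(c\xi_h\otimes\eta)$, for $c\in\mathrm{Pol}(O_F^+)$ and $x\in\As$, extends to a unitary which conjugates $1\otimes x$ into $\alpha(x)$. Thus $\alpha$ extends to a coaction on $B(\Hs)$, whose fixed point algebra is generated by the $p_i$.

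By Proposition \ref{PropKnown}.4, this coaction is implemented by an $\Omega$-corepresentation for some $\Omega$. Its restrictions to the $p_i\Hs$ are irreducible and mutually inequivalent. The columns $(V_{e,m})_m$ are intertwiners, and by (\ref{EqUni}) they fully decompose the tensor products with $U$. By (\ref{EqConj}) and connectedness, $\Gamma(\Omega)\cong\Gamma$.
\end{proof}

We end with two lemmas on paths, for which we assume $Q\neq 1$, so that $r<1$. Put
\[g(x)=d-\frac1x,\qquad [n]=\frac{r^{-n}-r^n}{r^{-1}-r},\qquad \mu_n=\frac{[n]}{[n+1]}.\]
The function $g$ is increasing, with fixed points $r$ and $r^{-1}$, and the iterates of any $x>r$ converge to $r^{-1}$. The $n$-th iterate of $d$ is $1/\mu_{n+1}$, and $\mu_n$ increases from $\mu_1=1/d$ to $r$. A path $e_0,e_1,\ldots$ is \emph{reduced} if $e_{n+1}\neq\bar e_n$ for all $n$.

\begin{Lem}\label{LemPath} Let $w_n=w(e_n)$ be the weights along a reduced path.
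\begin{enumerate}
\item If $t(e_n)$ has degree two, $w_{n+1}=g(w_n)$. Otherwise, $w_{n+1}\leq g(w_n)-1/d$.
\item We have $w_n\leq1/\mu_{n+1}$. If the path has length $k$, then $w_0\geq\mu_k$.
\item If the path is infinite, all $w_n\geq r$, and if one of them equals $r$ then so do all later ones.
\end{enumerate}
\end{Lem}

\begin{proof} For the first part, sum the weights leaving $t(e_n)$. The second part follows by induction, applied to the path and to its reverse. The third part follows from the first two.
\end{proof}

\begin{Lem}\label{LemAsc} In $\Gamma(\Omega)$, every edge satisfies $w(e)\|\rho_{t(e)}\|\leq\|Q\|\,\|\rho_{s(e)}\|$. Call $e$ \emph{ascending} if equality holds. There is an infinite path $e_0,e_1,\ldots$ of ascending edges. No $\bar e_n$ is ascending, so the path is reduced, and
\[w_0w_1\cdots w_{n-1}\geq\|Q\|^n\,\|\rho_{s(e_0)}\|.\]
\end{Lem}

\begin{proof} By (\ref{EqUni}) and (\ref{EqRho}), $\rho_i\otimes Q$ is unitarily equivalent to $\bigoplus_{s(e)=i}w(e)\rho_{t(e)}$. This gives the inequality, with equality for some edge leaving each vertex. If $e$ and $\bar e$ were both ascending, we would have $\|Q\|=1$. The last estimate holds since all $\|\rho_i\|\leq1$.
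\end{proof}

\section{The 2-cocycles of quantum $SU(2)$}

\emph{In this section and the next, the quantum group is $SU_q(2)$ with $0<|q|<1$.} On a fair and balanced graph, we consider the random walk which follows an edge $e$ with probability $w(e)/d$.

\begin{Def} A \emph{tail} is a sequence of distinct vertices, labelled $0,1,2,\ldots$, such that each $n\geq1$ has degree two, with edges to $n-1$ and $n+1$. It is \emph{absorbing} if, from any starting point, the walk almost surely tends to infinity along the tail.
\end{Def}

Given a tail, write $w_n$ for the weight of the edge $n\to n+1$, and $\Gamma_0$ for the set of vertices other than $1,2,\ldots$ Let $T$ be the first time at which the walk is at $1$. For $i\in\Gamma_0$ and $0<x<1$, put
\[\lambda(x)=rx+(rx)^{-1}>d,\qquad G_i(x)=\sum_{n\geq 1}\mathbb{P}_i(T=n)\big(d/\lambda(x)\big)^n.\]
Then $G_i$ is real analytic, $0\leq G_i\leq1$, and $G_i(x)\to\mathbb{P}_i(T<\infty)$ as $x\to1$.

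\begin{Lem}\label{LemTail} A tail is absorbing if and only if $w_0>r$ and $\mathbb{P}_i(T<\infty)=1$ for all $i\in\Gamma_0$. For any tail, a bounded function $f$ on $\Gamma_0\cup\{1\}$ with
\begin{equation}\label{EqEig}\sum_{s(e)=i}w(e)f_{t(e)}=\lambda(x)f_i\end{equation}
for all $i\in\Gamma_0$ satisfies $f_i=G_i(x)f_1$ on $\Gamma_0$.
\end{Lem}

\begin{proof} We have $w_0\geq r$ by Lemma \ref{LemPath}. If $w_0=r$, all $w_n=r$, and the walk has a constant drift towards $0$. If $w_0>r$, then $w_n\to r^{-1}$. A walk at $1$ then escapes along the tail with a fixed positive probability, and a walk on the tail which does not escape almost surely reaches $0$. This proves the first claim. For the second, let $(Z_n)$ be the walk. Then $(d/\lambda(x))^nf_{Z_n}$, stopped at $T$, is a bounded martingale.
\end{proof}

Write $y_e=V_{e,1}$ and $z_e=V_{e,2}$, and let $z_\gamma$ be the product of the $z_e$ along a path $\gamma$. Relation (\ref{EqConj}) is equivalent to
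\begin{equation}\label{Eqyz}y_e=\sigma(e)(rw(e))^{1/2}z_{\bar e}^*,\end{equation}
and (\ref{EqContr}) gives
\begin{equation}\label{EqComm}y_ez_f-q\,z_ey_f\in\C p_{s(e)}.\end{equation}
So $\As$ is spanned by the monomials in which all letters $z$ precede all letters $y$.

A \emph{grading} of a representation is a decomposition $p_i\Hs=\bigoplus_{k\in\mathbb{Z}}\Hs_{i,k}$ such that every $z_e$ raises the \emph{level} $k$ by one. The relations (\ref{EqUni}) then say that the maps
\[W_{i,k}=\begin{pmatrix}y_e\\ z_e\end{pmatrix}_{s(e)=i}:\ \bigoplus_{s(e)=i}\Hs_{t(e),k}\to\Hs_{i,k-1}\oplus\Hs_{i,k+1}\]
are unitary. Suppose that we have positive level-preserving operators $\rho_i$, with finite trace $\tau_{i,k}$ on $\Hs_{i,k}$, such that
\begin{equation}\label{EqRhoz}\rho_{s(e)}z_e=rw(e)\,z_e\rho_{t(e)}.\end{equation}
By (\ref{Eqyz}), this is equivalent to (\ref{EqRho}). Taking traces, we get
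\begin{equation}\label{EqTrace}\sum_{s(e)=i}w(e)\tau_{t(e),k}=r\,\tau_{i,k-1}+r^{-1}\tau_{i,k+1}.\end{equation}
Hence the series $f_i(x)=\sum_k\tau_{i,k}x^k$ satisfy (\ref{EqEig}) wherever they converge.

The representation attached to a cocycle has a grading preserved by the $\rho_i$. Indeed, restricting $\alpha$ to the diagonal circle gives the automorphisms $z_e\mapsto\zeta z_e$, $y_e\mapsto\bar\zeta y_e$, with $|\zeta|=1$. They preserve $\omega$, so they extend to a continuous circle action on $B(\Hs)$. Such an action is implemented by a unitary representation of the circle, which here commutes with all $p_i$ and $\rho_i$.

\begin{Prop}\label{PropNec} For every unitary 2-cocycle $\Omega$, the graph $\Gamma(\Omega)$ has an absorbing tail.
\end{Prop}

\begin{proof} Take a path as in Lemma \ref{LemAsc}, and put $i_n=s(e_n)$. The numbers $w_n\mu_{n+1}$ are at most $1$, while
\[\prod_{n<L}w_n\mu_{n+1}\geq\frac{r^{-L}\|\rho_{i_0}\|}{[L+1]}\geq(1-r^2)\|\rho_{i_0}\|.\]
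So $w_n\to r^{-1}$. By Lemma \ref{LemPath}.1, $i_n$ has degree two for large $n$. After discarding an initial segment, we may assume that each $i_n$ has degree two, and that $e_n$ is the only ascending edge leaving it.

Choose a homogeneous unit eigenvector $\xi_0$ for the largest eigenvalue of $\rho_{i_0}$, and shift the grading so that it has level $0$. By (\ref{EqRhoz}), for $s(e)=i_0$ the vector $z_e^*\xi_0$ is zero or an eigenvector of $\rho_{t(e)}$ with eigenvalue $\|\rho_{i_0}\|/(rw(e))$. This number exceeds $\|\rho_{t(e)}\|$ unless $e=e_0$. As $\sum_ez_ez_e^*=p_{i_0}$, the vector $\xi_1=z_{e_0}^*\xi_0$ is a unit eigenvector for the largest eigenvalue of $\rho_{i_1}$. Continuing, we get such a vector $\xi_n\in\Hs_{i_n,-n}$ for each $n$, with $z_e^*\xi_n=\delta_{e,e_n}\xi_{n+1}$.

If a vertex were repeated, the path would be eventually periodic. As the $\xi_n$ are orthogonal, some $\rho_i$ would then have an infinite-dimensional eigenspace, which is impossible. So the $i_n$ form a tail, and $w_0>r$.

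By irreducibility and (\ref{EqComm}), the vectors $z_\gamma\xi_n$ span a dense subspace of $\Hs$. A path from $\Gamma_0$ to the vertex $n$ has length at least $n$. Hence $\Hs_i$ has only levels $\geq0$ for $i\in\Gamma_0$, and likewise $\Hs_1$ has only levels $\geq-1$. For $0<x<1$, we thus have $f_i(x)\leq1$ on $\Gamma_0$ and $f_1(x)<\infty$. Lemma \ref{LemTail} gives $f_i(x)=G_i(x)f_1(x)$. Letting $x\to1$, we find $\mathbb{P}_i(T<\infty)=1$.
\end{proof}

For the converse, \emph{we now fix a fair and balanced graph with an absorbing tail.} Since $w_0>r$, there is a $\beta>-1$ such that
\[w_n=D_{n+1}/D_n,\qquad D_n=r^{-n}+\beta r^n.\]
We choose the signs so that $\sigma(n\to n+1)=\epsilon$ and $\sigma(n+1\to n)=1$. The recursion in the following proof is a unitary form of the reflection construction of \cite{BGP}.

\begin{Lem}\label{LemCons} There is a graded representation of $\As$ with finite-dimensional $\Hs_{i,k}$, together with positive invertible operators $\rho_i$ on each $\Hs_{i,k}$ satisfying (\ref{EqRhoz}), whose levels $k\leq0$ are as follows. They have an orthonormal basis $\xi_{n,l}\in\Hs_{n,2l-n}$, with $n$ on the tail and $0\leq2l\leq n$. Moreover,
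\begin{gather*}z_{n\to n+1}\,\xi_{n+1,l}=c_{n,l}\,\xi_{n,l},\qquad z_{n\to n-1}\,\xi_{n-1,l-1}=(-\epsilon)^ns_{n,l}\,\xi_{n,l}\quad(l\geq1),\\ \rho_n\,\xi_{n,l}=(1-r^2)\,r^{2l-n}D_n^{-1}\,\xi_{n,l},\end{gather*}
where
\[c_{n,l}=\Big(\frac{r^{2l}+\beta r^{2n}}{1+\beta r^{2n}}\Big)^{1/2}>0,\qquad s_{n,l}=\Big(\frac{1-r^{2l}}{1+\beta r^{2n}}\Big)^{1/2}.\]
\end{Lem}

\begin{proof} Define the levels $\leq0$ by these formulas, and always define $y_e$ by (\ref{Eqyz}). Equation (\ref{EqRhoz}) is clear on these levels. We have
\[c_{n,l}^2+s_{n,l}^2=1,\qquad rw_ns_{n+1,l}^2=s_{n,l}^2,\qquad rw_{n-1}^{-1}c_{n-1,l-1}^2=c_{n,l}^2.\]
So for $l\geq1$, with $c=c_{n,l}$ and $s=(-\epsilon)^ns_{n,l}$, the map $W_{n,2l-n-1}$ is the rotation
\[\xi_{n+1,l}\mapsto c\,\xi_{n,l}-s\,\xi_{n,l-1},\qquad \xi_{n-1,l-1}\mapsto s\,\xi_{n,l}+c\,\xi_{n,l-1}.\]
For $l=0$, it is the map $\xi_{n+1,0}\mapsto\xi_{n,0}$ between one-dimensional spaces. All other $W_{i,k}$ with $k<0$ act between zero spaces. Thus $W_{i,k}$ is unitary for $k<0$.

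Let $k\geq0$. Suppose that everything has been defined on the levels $\leq k$, with $W_{i,k'}$ unitary for all $k'<k$. On $\Hs_{i,k-1}$, summing over the edges with $s(e)=i$, we compute
\begin{align*}\sum_ey_ey_e^*&=r\sum_ew(e)z_{\bar e}^*z_{\bar e}=r\sum_ew(e)(1-y_{\bar e}^*y_{\bar e})\\&=rd-r^2\sum_ez_ez_e^*=rd-r^2=1.\end{align*}
Here we used the unitarity of $W_{t(e),k-1}$ and of $W_{i,k-2}$. So the row
\[(y_e)_e:\bigoplus_{s(e)=i}\Hs_{t(e),k}\to\Hs_{i,k-1}\]
is a coisometry. Let $\Hs_{i,k+1}$ be a copy of its kernel, and let the row $(z_e)_e$ be the orthogonal projection onto this kernel. Then $W_{i,k}$ is unitary.

The row $(y_e)_e$ intertwines $\bigoplus_ew(e)\rho_{t(e)}$ with $r\rho_i$, so the former operator preserves the kernel. Define $\rho_i$ on $\Hs_{i,k+1}$ as $r$ times its restriction. Then (\ref{EqRhoz}) holds, and the induction is complete.
\end{proof}

\begin{Lem} This representation is irreducible.
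\end{Lem}

\begin{proof} Let $\xi\in\Hs_{i,k'}$ be a unit vector. The numbers $\|z_\gamma^*\xi\|^2$, for $\gamma$ starting at $i$, define a random path. Once its length $L$ is at least $k'$, the vector $z_\gamma^*\xi$ is a multiple of $\xi_{n,l}$, where $n=t(\gamma)$ and $2l-n=k'-L$. At each further step, $l$ either stays fixed or drops by one, the latter with probability $s_{n,l}^2$. For $l\geq1$, this probability is at least $(1-r^2)/(1+|\beta|)$. So the probability that $l=0$ tends to one.

Fix $k$, and let $E_n\in\As$ be the sum of $z_\gamma z_\gamma^*$ over the paths of length $n+k$ from $i$ to $n$. It is a positive contraction which preserves levels. For large $n$, $\langle E_n\xi,\xi\rangle$ is the probability that $2l=k'-k$ at time $n+k$, and this tends to $\delta_{kk'}$. Hence $E_n$ converges weakly to the projection onto $\Hs_{i,k}$.

An operator commuting with $\As$ therefore multiplies each $\xi_{n,l}$ by a scalar. These scalars agree, as $c_{n,0}\neq0$ and $s_{n,l}\neq0$ for $l\geq1$. Finally, each level is spanned by the images of the previous one under the $z_e$.
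\end{proof}

\begin{Lem}\label{LemTrace} For every vertex $i$, we have $\Tr(\rho_i)=1$.
\end{Lem}

\begin{proof} By (\ref{EqTrace}), $\sup_i\tau_{i,k}\leq(rd)^k\sup_i\tau_{i,0}<\infty$ for $k\geq0$. So for small $x>0$, the series $f_i(x)$ converge and are bounded in $i\in\Gamma_0$. Lemma \ref{LemTail} gives $f_i=G_if_1$ on $\Gamma_0$ for these $x$.

On the tail, put $m_{n,k}=r^{-k}D_n\tau_{n,k}/(1-r^2)$. For $n\geq1$, equation (\ref{EqTrace}) becomes
\[m_{n+1,k}-m_{n,k-1}=m_{n,k+1}-m_{n-1,k}.\]
For $k\leq0$, the number $m_{n,k}$ is $1$ if $n+k$ is even and non-negative, and is $0$ otherwise. Taking $n$ large, we find
\[m_{1,k}-m_{0,k-1}=m_{n+1,k-n}-m_{n,k-n-1}=\delta_{k,-1}.\]
Multiplying by $(rx)^k$ and summing gives $D_1f_1-rxD_0f_0=(1-r^2)/(rx)$. Hence, for small $x$,
\[f_1(x)=\frac{1-r^2}{rx\,\big(D_1-rxD_0G_0(x)\big)}.\]
On $(0,1)$, the expression in brackets is at least $D_1-rD_0=r^{-1}-r>0$. So $f_1$, and with it each $f_i$ for $i\in\Gamma_0$, extends analytically along $(0,1)$. These series have non-negative coefficients and finitely many negative powers. By Pringsheim's theorem they converge on $(0,1)$, and the formulas remain valid there.

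Since the tail is absorbing, $G_i(x)\to1$ as $x\to1$. Thus $f_i(x)\to1$ for $i\in\Gamma_0\cup\{1\}$, and $\Tr(\rho_i)=1$ by monotone convergence. For the vertices $2,3,\ldots$, sum (\ref{EqTrace}) over $k$ and use induction.
\end{proof}

\begin{Lem}\label{LemInv} On $p_i\As p_i$, we have $\omega=\Tr(\rho_i\,\cdot\,)$.
\end{Lem}

\begin{proof} Put $\chi(x)=\omega(x)-\sum_i\Tr(\rho_i\,p_ixp_i)$. This functional satisfies (\ref{EqKMS}), by (\ref{EqRho}). It vanishes on the $p_i$, by Lemma \ref{LemTrace}. It also vanishes on monomials along non-closed paths, and on monomials with unequal numbers of letters $y$ and $z$, since both terms are invariant under the circle.

Suppose that $\chi$ vanishes on monomials of length less than $2k$, where $k\geq1$, and let $e\gamma$ be a closed path of length $2k$. Let $Z$ and $Y$ be the monomials along $\gamma$ with letter patterns $z^{k-1}y^k$ and $z^ky^{k-1}$ respectively. Modulo shorter monomials, (\ref{EqComm}) gives $Zz_e\equiv q^kYy_e$ and $y_eY\equiv q^kz_eZ$. Applying (\ref{EqKMS}) twice,
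\[\chi(z_eZ)=rw(e)q^k\chi(Yy_e)=r^2q^k\chi(y_eY)=r^{2k+2}\chi(z_eZ).\]
So $\chi(z_eZ)=0$. Every monomial along $e\gamma$ with $k$ letters of each kind is a multiple of $z_eZ$ modulo shorter ones. By induction, $\chi=0$.
\end{proof}

Propositions \ref{PropCrit} and \ref{PropNec} and Lemmas \ref{LemCons} to \ref{LemInv} together prove the classification.

\begin{Theorem}\label{TheoClass} Let $0<|q|<1$. The map $\Omega\mapsto\Gamma(\Omega)$ induces a bijection from the cohomology classes of unitary 2-cocycles on $\mathscr{L}^\infty(SU_q(2))$ onto the isomorphism classes of fair and balanced graphs which have an absorbing tail.
\end{Theorem}

The trivial cocycle corresponds to the half-line $A_\infty$, with $w_n=1/\mu_{n+1}$.

\section{Twisting does not preserve unimodularity}

Fix a unitary 2-cocycle $\Omega$, and a grading of its representation of $\As$. The twist was studied through the coefficients $x^i_{kl}$ in Section 4 of \cite{DC5}. Here we derive its invariant weights directly, in a form which involves the graph.

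Let $A_i$ be the positive, possibly unbounded operator which equals $r^{-k}\rho_i$ on $\Hs_{i,k}$. By (\ref{EqRho}), on homogeneous vectors we have
\begin{equation}\label{EqA}A_{s(e)}V_{e,m}=w(e)\,V_{e,m}A_{t(e)}.\end{equation}
Choose the eigenvectors in Proposition \ref{PropKnown}.2 to be homogeneous, and let $A_{i,k}$ be the eigenvalue of $A_i$ on the $k$-th of them. For $x\in M$, define scalars $\hat x^i_{kl}$ by $x\xi_h=\sum\hat x^i_{kl}\,x^i_{kl}\xi_h$.

\begin{Prop}\label{PropWeights} The left and right invariant nsf weights of $(M,\Delta_\Omega)$ are given by
\[\varphi_\Omega(xx^*)=\sum_{i,k,l}\frac{A_{i,l}^2}{\rho_{i,l}}\,|\hat x^i_{kl}|^2,\qquad \psi_\Omega(xx^*)=\sum_{i,k,l}\frac{A_{i,k}^2}{\rho_{i,l}}\,|\hat x^i_{kl}|^2,\qquad x\in M.\]
\end{Prop}

\begin{proof} We use Connes' characterization of spatial derivatives (\cite{Con}). Let $\nabla$ be a positive injective self-adjoint operator on $\mathscr{L}^2(M)$ whose imaginary powers induce on $M'$ the same automorphisms as those of the modular operator of $h$. Then there is an nsf weight on $M$ whose value at each $xx^*$ is $\|\nabla^{1/2}x\xi_h\|^2\in[0,\infty]$.

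Let $\nabla$ multiply $x^i_{kl}\xi_h$ by $A_{i,l}^2/(\rho_{i,k}\rho_{i,l})$. The decomposition of $X^i_{12}U_{13}$ gives
\[x^i_{kl}\,u_{mn}=\sum_{s(e)=i}\sum_{k',l'}(V_{e,m})_{kk'}\overline{(V_{e,n})_{ll'}}\;x^{t(e)}_{k'l'}.\]
In a non-zero term, with $j=t(e)$, equations (\ref{EqRho}) and (\ref{EqA}) show that
\[\rho_{j,k'}=\frac{Q_m\rho_{i,k}}{w(e)},\quad \rho_{j,l'}=\frac{Q_n\rho_{i,l}}{w(e)},\quad A_{j,k'}=\frac{A_{i,k}}{w(e)},\quad A_{j,l'}=\frac{A_{i,l}}{w(e)}.\]
So right multiplication by $u_{mn}$ multiplies the eigenvalues of $\nabla$ by $(Q_mQ_n)^{-1}$. The same is true for the modular operator of $h$. These right multiplications are bounded and generate $M'$, so $\varphi_\Omega$ is a well-defined nsf weight. Replacing $A_{i,l}$ by $A_{i,k}$ gives the same for $\psi_\Omega$.

Let $\varphi_\Omega(xx^*)<\infty$, and put $Y=\Omega\Delta(x)$, so that $\Delta_\Omega(xx^*)=YY^*$. As $x\xi_h\mapsto\Omega\Delta(x)(\xi_h\otimes\xi_h)$ is isometric,
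\[Y(\xi_h\otimes\xi_h)=\sum_{i,k,m,l}\hat x^i_{kl}\;x^i_{km}\xi_h\otimes x^i_{ml}\xi_h.\]
The coefficient of $x^i_{ml}$ in the second leg of $Y$ is thus $Y^i_{ml}=\sum_k\hat x^i_{kl}x^i_{km}$. This sum converges in norm, since $\sum_k|\hat x^i_{kl}|^2<\infty$.

Take a vector $\eta$ and an orthonormal basis $(\eta_p)$ of $\mathscr{L}^2(M)$, and let $Y_p=(\langle\,\cdot\,\eta_p,\eta\rangle\otimes\iota)(Y)$. The slice of $YY^*$ by $\langle\,\cdot\,\eta,\eta\rangle$ is $\sum_pY_pY_p^*$, and $Y_p$ has the coefficients $\langle Y^i_{ml}\eta_p,\eta\rangle$. Applying $\varphi_\Omega$ and summing over $p$, we obtain
\[(\iota\otimes\varphi_\Omega)(YY^*)=\sum_{i,l}\frac{A_{i,l}^2}{\rho_{i,l}}\sum_mY^i_{ml}Y^{i*}_{ml}.\]
By unitarity of $X^i$, the inner sum is $\sum_k|\hat x^i_{kl}|^2\,1$. This proves left invariance.

If $\psi_\Omega(xx^*)<\infty$, the coefficient of $x^i_{km}$ in the first leg is $Z^i_{km}=\sum_l\hat x^i_{kl}x^i_{ml}$. In the same way,
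\[(\psi_\Omega\otimes\iota)(YY^*)=\sum_{i,k}A_{i,k}^2\sum_m\rho_{i,m}^{-1}Z^i_{km}Z^{i*}_{km}.\]
By the unitarity statement in Proposition \ref{PropKnown}.2, the inner sum is $\sum_l\rho_{i,l}^{-1}|\hat x^i_{kl}|^2\,1$. This proves right invariance.
\end{proof}

\begin{Theorem}\label{TheoTwist} Let $\Omega$ and $\Omega'$ be unitary 2-cocycles on $\mathscr{L}^\infty(SU_q(2))$.
\begin{enumerate}
\item The twist by $\Omega$ is unimodular if and only if every closed path in $\Gamma(\Omega)$ has weight one.
\item It is compact if and only if $\Omega$ is a coboundary.
\item The twists by $\Omega$ and $\Omega'$ are isomorphic if and only if $\Gamma(\Omega)\cong\Gamma(\Omega')$.
\end{enumerate}
\end{Theorem}

\begin{proof} Evaluate the two weights at $xx^*$, first for $x=x^i_{kk}$ and then for $x=x^i_{kl}$. We see that they are proportional if and only if every $A_i$ is a scalar. In that case $w(e)=A_{s(e)}/A_{t(e)}$ by (\ref{EqA}), so closed paths have weight one. Conversely, if closed paths have weight one, then $w(e)=C_{t(e)}/C_{s(e)}$ for some numbers $C_i>0$. The spectral projections of $\bigoplus_iC_iA_i$ then commute with $\As$, so this operator is a scalar.

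If the twist is compact, it is unimodular, and $A_i$ is a scalar. From $1=\sum_lx^i_{kl}x^{i*}_{kl}$ we get $\varphi_\Omega(1)=A_i^2\sum_l\rho_{i,l}^{-1}$. So $\Hs_i$ is finite-dimensional, and $\Omega$ is a coboundary by Lemma \ref{LemCob}. The converse is clear.

Isomorphic graphs give isomorphic twists by Proposition \ref{PropCrit}. Conversely, let $\theta:(M,\Delta_\Omega)\to(M,\Delta_{\Omega'})$ be an isomorphism. As $\Omega^*$ is a cocycle for $\Delta_\Omega$, the element $(\theta\otimes\theta)(\Omega^*)$ is a cocycle for $\Delta_{\Omega'}$. So $\Xi=(\theta\otimes\theta)(\Omega^*)\,\Omega'$ is a cocycle for $\Delta$, with $\Delta_\Xi=(\theta\otimes\theta)\Delta\theta^{-1}$. This twist is compact, whence $\Xi=(v\otimes v)\Delta(v^*)$ for a unitary $v$. Then $\vartheta=v^*\theta(\,\cdot\,)v$ is an automorphism of $(M,\Delta)$, and $\Omega'$ is cohomologous to $(\vartheta\otimes\vartheta)(\Omega)$.

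Now $U$ is the only two-dimensional irreducible corepresentation, so $\vartheta$ conjugates it by a scalar unitary matrix $S$. Moreover, $S\otimes S$ preserves the line $\C R$ of invariant vectors. Hence $V\mapsto(1\otimes S^*)V$ identifies the spaces $\Ks_{ij}$ of $\Omega$ with those of $(\vartheta\otimes\vartheta)(\Omega)$, and preserves $\Jc$ up to a phase. The two graphs are therefore isomorphic.
\end{proof}

It remains to see which graphs exist for a given $q$. The thresholds in the last two parts below are familiar from the study of graph norms by Hoffman (\cite{Hof}) and Shearer (\cite{She}), and the use of lines with sparsely attached leaves follows \cite{She}.

\begin{Theorem}\label{TheoCount} Let $0<|q|<1$, and consider the twists of $SU_q(2)$ up to isomorphism. Exactly one of them is compact.
\begin{enumerate}
\item There is a non-unimodular twist if and only if $q^2<1/2$.
\item The set of twists is finite if $q^2+q^4>1$, is countably infinite if $q^2+q^4=1$, and has the cardinality of the continuum if $q^2+q^4<1$.
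\item There are at least three twists if $q>0$, and at least four if $q<0$. Equality holds if and only if $q^4+q^6\geq1$.
\end{enumerate}
\end{Theorem}

\begin{proof} We begin with a way of producing examples. Take a finite weighted graph which is fair and balanced, except that the weights leaving one vertex $0$ have a sum less than $r^{-1}$. We can then attach a tail at $0$ with $w_0>r$, and it is absorbing by Lemma \ref{LemTail}.

\emph{Part 1.} Suppose that a graph with an absorbing tail has a closed path of weight different from one. Then it has one without repeated vertices, and this cycle lies in $\Gamma_0$. Follow a shortest path from the cycle to the vertex $1$, and continue along the tail. The first edge of this path has weight greater than $r$, by Lemma \ref{LemPath}.3. Two further edges leave the same vertex along the cycle. Both begin infinite reduced paths, so they have weight at least $r$. Thus $3r<d$, that is, $q^2<1/2$.

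Conversely, let $2r<r^{-1}$, and choose $\kappa>0$ with $\kappa\neq1$. Give the successive edges of a cycle of length $L$, based at $0$, the weights $C_{k+1}/C_k$, where $C_k=[L-k]+\kappa[k]$ for $0\leq k\leq L$. The cycle has weight $\kappa$. The weights leaving a vertex other than $0$ sum to $d$, and those leaving $0$ sum to
\[\frac{2[L-1]+\kappa+\kappa^{-1}}{[L]}.\]
This tends to $2r$, so for large $L$ we can attach an absorbing tail.

\emph{Part 3.} If all degrees are at most two, a graph with a tail is the half-line, the half-line with a loop $e=\bar e$ at its end, or the line. The first two carry unique weights, for which the tail is absorbing, and the second is allowed only for $q<0$. On the line, $w_n=D_{n+1}/D_n$ for all $n\in\mathbb{Z}$, with $\beta\geq0$. The tail is absorbing exactly when $\beta=0$, as otherwise the walk can also escape at the other end.

In all other cases, we prolong the tail backwards until $0$ has degree at least three. The edges $f_1,\ldots,f_p$ which leave $0$ outside the tail satisfy $p\geq2$ and $\sum w(f_j)<r^{-1}$. If one of them begins a reduced path of length $k$, Lemma \ref{LemPath} gives
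\begin{equation}\label{EqMu}\mu_1+\mu_k<r^{-1}.\end{equation}
Conversely, if (\ref{EqMu}) holds, we can attach a leaf, a segment of length $k$ and an absorbing tail to one vertex. Call the resulting tree $T_k$.

The tree $T_1=D_\infty$ always exists. In any other graph, either some $f_j$ begins a reduced path of length two, or $p\geq3$. Since $\mu_2<r<2\mu_1$, both cases imply (\ref{EqMu}) for $k=2$. This inequality is equivalent to $q^4+q^6<1$.

\emph{Part 2.} The numbers $\mu_1+r-r^{-1}$ and $q^2+q^4-1$ have the same sign. Suppose that they are non-negative. Then no $f_j$ begins an infinite reduced path, so $\Gamma_0$ spans a finite tree, whose weights are determined recursively from the leaves. There are therefore countably many graphs. If the two numbers are positive, (\ref{EqMu}) bounds the depth of the tree. As the degrees are bounded too, there are finitely many graphs. If the two numbers vanish, all $T_k$ exist.

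Suppose finally that $r+1/d<c<r^{-1}$ for some $c$. Let $v_n$ be the $n$-th iterate of $c-1/d$ under $g$. As $v_n\to r^{-1}$, there is an $L$ with $v_{L-1}\geq c$ and $v_0\cdots v_{L-1}\geq2$. Let $S\subseteq\{0,-L,-2L,\ldots\}$ contain $0$, and attach a leaf to the line $\mathbb{Z}$ at each point of $S$. The weights $w_n$ of the edges $n\to n+1$ have to satisfy
\[w_n=g(w_{n-1})-1_S(n)/d.\]
Starting from $w_{-mL-1}=r^{-1}$, monotonicity of $g$ gives a solution for $n\geq-mL$ with $v_{n\bmod L}\leq w_n\leq r^{-1}$. A limit point as $m\to\infty$ is a solution on $\mathbb{Z}$ with the same bounds. In particular, $w_0>r$.

On this tree, write $w(e)=C_{t(e)}/C_{s(e)}$. The walk is reversible, with conductances $C_{s(e)}C_{t(e)}$. Since $C_{-n}$ decays exponentially, $\Gamma_0$ has finite total conductance, and the walk almost surely reaches $1$. So the tail is absorbing. An isomorphism must preserve the absorbing end, so distinct sets $S$ give non-isomorphic graphs. This yields a continuum of twists, and there is only a continuum of countable weighted graphs.
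\end{proof}

\section{The other free orthogonal quantum groups cannot be twisted}

For $N\geq3$, the same graphs are available as for the corresponding $SU_q(2)$. The difference is that the eigenvalues of $Q$ now lie \emph{strictly} between $r$ and $r^{-1}$, because $Q_m+Q_m^{-1}<d$. The next proof uses a Weingarten formula in the manner of \cite{BC} to reduce to a computation in $SU_r(2)$. The distribution which appears there is of Askey--Wilson type by Koornwinder's work (\cite{Koo}), but we only need that it is not purely atomic.

\begin{Lem}\label{LemGap} Let $N\geq3$, and let $\Omega$ be a unitary 2-cocycle on $\mathscr{L}^\infty(O_F^+)$. Then no edge of $\Gamma(\Omega)$ has its weight in the open interval $(r,r^{-1})$.
\end{Lem}

\begin{proof} Consider first any free orthogonal quantum group, and any column $(V_m)$ with
\[\alpha(V_m)=\sum_nu_{mn}\otimes V_n,\qquad \sum_mV_m^*V_m=1,\qquad \sum_mQ_m^{-1}V_mV_m^*=w1.\]
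Let $\zeta\in\C^N$ be a unit vector, and put $x=\sum_m\overline{\zeta_m}V_m$ and $v=\langle Q\zeta,\zeta\rangle$. We claim that the scalars $(h\otimes\iota)\alpha((x^*x)^k)$ depend only on $k$, $d$, $v$ and $w$.

Indeed, the column $(Q_m^{-1/2}V_m^*)$ transforms under the unitary corepresentation $U^c=(Q_m^{-1/2}u_{mn}^*Q_n^{1/2})$, which is equivalent to $U$. With $(\mathbf{e}_m)$ the standard basis, the vectors $\sum Q_m^{1/2}\mathbf{e}_m\otimes\mathbf{e}_m$ and $\sum Q_m^{-1/2}\mathbf{e}_m\otimes\mathbf{e}_m$ are invariant for $U^c\otimes U$ and $U\otimes U^c$ respectively. Placing them along the non-crossing pairings $\pi$ of $\{1,\ldots,2k\}$ gives a basis of the invariant vectors of $(U^c\otimes U)^{\otimes k}$. Its Gram matrix $\mathcal{G}$ has entries $d^{\,\ell(\pi,\pi')}$, where $\ell(\pi,\pi')$ is the number of loops formed by the two pairings. Applying $h$ gives the orthogonal projection onto these vectors. Contracting neighbouring pairs one at a time, we find
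\[(h\otimes\iota)\alpha((x^*x)^k)=\sum_{\pi,\pi'}v^{o(\pi)}\,(\mathcal{G}^{-1})_{\pi\pi'}\,w^{k-o(\pi')},\]
where $o(\pi)$ counts the pairs whose smaller element is odd. This proves the claim.

Now suppose that $w=w(e)\in(r,r^{-1})$, and take $x=V_{e,1}$, so that $v=Q_1\in(r,r^{-1})$. By (\ref{EqRho}), $x^*x$ commutes with the injective compact operator $\rho_{t(e)}$. It is therefore diagonalizable, and its distribution in the invariant state is purely atomic.

The same parameters $d,v,w$ occur in $SU_r(2)$, with $\alpha=\Delta$. Take $V_m=\sum_nu_{mn}\eta_n$, and choose unit vectors $\zeta,\eta\in\C^2$ with
\[r\zeta_1^2+r^{-1}\zeta_2^2=v,\qquad r^{-1}\eta_1^2+r\eta_2^2=w\]
and with all four coordinates strictly positive. The resulting element is
\[\tilde x=\zeta_1\eta_1a+\zeta_2\eta_2a^*+\zeta_2\eta_1b-r\zeta_1\eta_2b^*.\]
By the claim, the distribution of $\tilde x^*\tilde x$ under the Haar state is carried by a countable set.

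By \cite{Wor}, this Haar state is the average over $\theta\in[0,2\pi]$ of a fixed faithful normal state of $B(l^2(\mathbb{N}))$ composed with the representations
\[\pi_\theta(a)\mathbf{e}_n=\sqrt{1-r^{2n}}\,\mathbf{e}_{n-1},\qquad \pi_\theta(b)\mathbf{e}_n=\exp(\mathrm{i}\theta)\,r^n\mathbf{e}_n.\]
So $\pi_\theta(\tilde x^*\tilde x)$ has pure point spectrum for almost all $\theta$. But modulo trace class operators, it equals a scalar plus $\zeta_1\zeta_2\eta_1\eta_2(S^2+S^{*2})$, with $S$ the unilateral shift. A self-adjoint trace class perturbation preserves the absolutely continuous part, by the Kato--Rosenblum theorem (\cite{Kat}, Chapter X). Since $S^2+S^{*2}$ is absolutely continuous, we have a contradiction.
\end{proof}

\begin{Theorem}\label{TheoRigid} If $N\geq3$, or if $Q=1$, every unitary 2-cocycle on $\mathscr{L}^\infty(O_F^+)$ is a coboundary.
\end{Theorem}

\begin{proof} The case $Q=1$ follows from the known results in Proposition \ref{PropKnown}.3 and Lemma \ref{LemCob}. So let $N\geq3$ and $1<\|Q\|<r^{-1}$. Take a path as in Lemma \ref{LemAsc}, and prolong it backwards as far as possible while keeping it reduced. It then either starts at a vertex of degree one, or is infinite in both directions.

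Since $w_0\cdots w_n\to\infty$, Lemma \ref{LemPath}.3 shows that all weights on the prolonged path exceed $r$. By Lemma \ref{LemGap}, they are all at least $r^{-1}$. An edge leaving a vertex of degree three or more has weight at most $d-2/d<r^{-1}$. So all interior vertices of the path have degree two.

By Lemma \ref{LemAsc}, each step backwards along the path multiplies $\|\rho_i\|$ by at least $(r\|Q\|)^{-1}>1$. As $\|\rho_i\|\leq1$, the path cannot be infinite in both directions. It thus starts at a vertex of degree one, and its successive weights are $1/\mu_1,1/\mu_2,\ldots$ Hence $\Gamma(\Omega)$ is the half-line $\Gamma(1)$, and Proposition \ref{PropCrit} applies.
\end{proof}

\begin{Cor} A free orthogonal quantum group has a non-compact twist if and only if it is isomorphic to some $SU_q(2)$ with $0<|q|<1$. In particular, there are compact matrix quantum groups which are not of Kac type, but all of whose twists are compact.
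\end{Cor}

\emph{Remarks:} 1. For $q>0$, the line and the tree $D_\infty$ are the graphs of the standard Podle\'s sphere and of the quantum projective plane (\cite{Tom}, \cite{DY}). They give the twists $\widetilde{E}_q(2)$ and $\widetilde{SU}_q(1,1)$ of \cite{DC3} and \cite{DC4}. For the other graphs, we have no description of the twist by generators and relations.

2. Each $O_F^+$ is monoidally equivalent to some $SU_q(2)$ (\cite{BDV}). By the corollary, the existence of a non-compact twist is therefore not determined by the tensor category of corepresentations, even among quantum groups which are not of Kac type. We do not know a criterion which decides it for an arbitrary compact quantum group.

\end{document}
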